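\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title{A Topological Perspective on Classical Cloning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The states of some classical systems can be cloned by a canonical
transformation with the help of a machine. This is known for linear systems,
the two-torus and cotangent bundles of Lie groups, and it has been an open
question whether it holds for every phase space. We show that it does not.
Whatever the machine, a clonable phase space must carry a continuous
multiplication with a unit, and its Chern character must be quadratic. Thus
neither the classical spin nor the rigid rotor can be cloned. Conversely, for
Weinstein manifolds, which include the phase spaces of all compact
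configuration spaces, we give a necessary and sufficient condition for cloning
in terms of homotopy theory. If the configuration space is stably
parallelisable, the multiplication alone suffices. We also show that every
contractible phase space is cloned by a Hamiltonian flow with a machine of
minimal size, which is the converse of a theorem of Yao. Finally, we exhibit a
clonable system for which no machine of minimal size exists.
\end{abstract}

\maketitle

\section{Introduction}

The no-cloning theorem of Wootters and Zurek \cite{wz} applies to every
nontrivial quantum system. In classical mechanics the answer depends on what
is meant by a state. Probability distributions obey a no-cloning theorem under
general assumptions \cite{dpp}. Points of phase space, which are the states
considered here, can sometimes be copied exactly. Our aim is to find out when.

Fenyes \cite{fenyes} described cloning as a canonical transformation of a
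source, a target and a machine. He showed that linear phase spaces can be
cloned, and that the machine has at least the dimension of the source. He also
recorded a question of Le Floch: can every symplectic manifold be cloned, and
if not, what are the obstructions? Reddy, Samuel and Sinha \cite{rss}
constructed cloning maps for the two-torus and for the cotangent bundle of any
Lie group, with machines of minimal size. They left open the general case,
singling out the sphere $S^2$, and asked how large the machine has to be.

Yao \cite{yao} studied cloning maps that can be deformed to the identity, as
is the case for Hamiltonian evolution. He proved that they exist only if the
phase space is contractible, and asked whether they exist for the exotic
symplectic structures on $\R^{2n}$. His argument does not apply to general
canonical transformations, as the examples of Ref.~\cite{rss} show. To our
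knowledge, no phase space has so far been shown to be unclonable in the sense
of Refs.~\cite{fenyes,rss}.

In this paper we find two obstructions that hold for all machines and all
canonical transformations. The first shows that the group law used in
Ref.~\cite{rss} is close to being necessary, since a multiplication can be
recovered from any cloning map. We then prove that on a large class of phase
spaces every obstruction is topological, and we answer Yao's question in the
affirmative. In Sec.~II we state and prove these results. In Sec.~III we apply
them to particular systems and discuss the size of the machine. Sec.~IV
contains concluding remarks. Two longer arguments are given in the appendices.

\section{Classical Cloning and the Topology of Phase Space}

\textbf{Definition of cloning}: Manifolds are smooth, finite dimensional and
without boundary. Let $(N,\omega)$ be a connected symplectic manifold of
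positive dimension. As in \cite{fenyes,rss}, $N$ is \emph{clonable} if there
are a symplectic manifold $M$, points $b\in N$ and $r\in M$, and a
symplectomorphism $\psi$ of $N\times N\times M$ such that
\begin{equation}
\psi(s,b,r)=(s,s,f(s))\quad\text{for all } s\in N,
\end{equation}
for some map $f$. The machine $M$ is \emph{minimal} if $\dim M=\dim N$. We
write $\overline N$ for $(N,-\omega)$ and $\simeq$ for homotopy.

We need a few notions from topology. $N$ is an \emph{H-space} if it has a
continuous multiplication $(x,y)\mapsto xy$ with a two-sided unit $e$.
Associativity is not required. It is enough that $e$ be a unit up to homotopy,
since the multiplication can then be deformed to make it strict. An H-space
has abelian $\pi_1$, and its multiplication induces addition on all homotopy
groups. If its Betti numbers are finite, Hopf's theorem says that $H^*(N;\Q)$
is an exterior algebra on homogeneous generators of odd degree \cite{hatcher}.

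The symplectic form makes $TN$ a complex vector bundle, uniquely up to
isomorphism. Let $\tau$ be its class in $\widetilde K(N)$, the group of
complex vector bundles modulo trivial ones. We say that $\tau$ is
\emph{quadratic} if the odd generators can be chosen so that all components
$\ch_l(\tau)$, $l\ge1$, of the Chern character are quadratic forms in them.

We write $\tau(wz)$ for the pull-back of $\tau$ by $(w,z)\mapsto wz$, and
similarly for other maps. Put
\begin{equation}
B(w,z)=\tau(wz)-\tau(w)-\tau(z).
\end{equation}
By analogy with the theorem of the cube for abelian varieties \cite{mumford},
we call
\begin{equation}
B(w,vx)=B(w,v)+B(w,x)\quad\text{in }\widetilde K(N^3)
\label{cube}
\end{equation}
the \emph{cube identity}. It holds trivially if $\tau=0$.

A \emph{formal copier} for $N$ consists of connected manifolds $Y$ and $M'$,
classes $\eta\in\widetilde K(Y)$ and $\xi\in\widetilde K(M')$, and a homotopy
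equivalence
\begin{equation}
E=(\alpha,\beta,\gamma):N\times Y\to N\times N\times M'
\end{equation}
such that, for a point $y_0\in Y$,
\begin{gather}
\alpha(\cdot,y_0)\simeq\mathrm{id}_N\simeq\beta(\cdot,y_0),\label{copy}\\
E^*(\tau_1+\tau_2+\xi)=\tau+\eta.\label{tangent}
\end{gather}
Here $\tau_i$ is $\tau$ pulled back from the $i$th factor. The existence of a
formal copier depends only on the homotopy type of $N$ together with the class
$\tau$.

Lastly, $N$ is a \emph{Weinstein manifold} if it has a complete vector field
$Z$ with $\mathcal L_Z\omega=\omega$ that is gradient-like for an exhausting
(proper and bounded below) Morse function \cite{ce}. The cotangent bundle
$T^*Q$ of a compact manifold is Weinstein, and its class $\tau$ is that of
$TQ\otimes\mathbb C$.

\medskip
\textbf{Theorem 1}: \emph{Consider the following conditions on a connected
symplectic manifold $N$.}
\begin{itemize}
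\item[(i)] \emph{$N$ is an H-space, with a multiplication that satisfies the
cube identity.}
\item[(ii)] \emph{$N$ has a formal copier.}
\item[(iii)] \emph{$N$ is an H-space and, if its Betti numbers are finite,
$\tau$ is quadratic.}
\end{itemize}
\emph{Then} (i)$\Rightarrow$(ii)$\Rightarrow$(iii). \emph{Every clonable $N$
satisfies} (ii), \emph{and a Weinstein manifold is clonable if and only if it
satisfies} (ii). \emph{In particular, a Weinstein manifold with $\tau=0$ is
clonable if and only if it is an H-space.}

\medskip
\textbf{Theorem 2}: \emph{A connected symplectic manifold $N$ has a cloning
map generated by a Hamiltonian flow if and only if $N$ is contractible. In
that case the minimal machine $\overline N$ suffices.}

\medskip
Our Hamiltonians may depend on time, and all their trajectories are required
to exist throughout the time interval. The ``only if'' part of Theorem 2 is
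Yao's theorem \cite{yao}.

\subsection{Cloning as a Multiplication}

A cloning map $\psi$ gives a formal copier. Let $M_0$ and $M'$ be the
components of $M$ containing $r$ and $f(b)$. Take $Y=N\times M_0$, let $E$ be
the restriction of $\psi$, and let $\eta$ and $\xi$ be the tangent classes.
Equation (\ref{tangent}) holds because $d\psi$ is symplectic.

We now show that a formal copier makes $N$ an H-space. By homotopy extension
we may deform $E$ so that $\alpha(s,y_0)=\beta(s,y_0)=s$. Choose $e\in N$, and
use $(e,y_0)$ and $E(e,y_0)=(e,e,m_0)$ as base points. Restrict a based
homotopy inverse of $E$ to the points $(e,x,m_0)$. This gives based maps
$\sigma:N\to N$ and $y:N\to Y$ such that, as functions of $x$,
\begin{equation}
\alpha(\sigma(x),y(x))\simeq e,\qquad \beta(\sigma(x),y(x))\simeq x.
\label{section}
\end{equation}
Define maps on $N\times N$ by
\begin{equation}
S(u,x)=(\alpha(u,y(x)),x),\quad g(u,x)=\beta(u,y(x)).
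\end{equation}
The map $S$ preserves $x$ and is the identity on the fibre $x=e$. By the five
lemma it is an isomorphism on homotopy groups, so it has a based homotopy
inverse $S^{-1}$. Put $\mu=g\circ S^{-1}$. We have $S(u,e)=(u,e)$, and
$S(\sigma(x),x)\simeq(e,x)$ by (\ref{section}). Hence
\begin{equation}
\begin{aligned}
\mu(u,e)&\simeq g(u,e)=u,\\
\mu(e,x)&\simeq g(\sigma(x),x)\simeq x.
\end{aligned}
\end{equation}
Thus $\mu$ is a multiplication with unit $e$. Note that we have not used
(\ref{tangent}). In Appendix A we use it to show that $\tau$ is quadratic,
which completes the proof that (ii) implies (iii).

Conversely, suppose that (i) holds. Define two maps of $N^3$ to itself,
\begin{equation}
\begin{aligned}
R(x,w,v)&=(wx,\;w,\;v),\\
P(x,w,v)&=(x,\;w(vx),\;vx).
\end{aligned}
\label{shears}
\end{equation}
They replace the group map of Ref.~\cite{rss} and need no associativity. Both
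act on homotopy groups by invertible integer matrices, so both are homotopy
equivalences. By (\ref{cube}),
\begin{align}
P^*(\tau_1+\tau_2-\tau_3)&=\tau(x)+\tau(w)+B(w,vx)\nonumber\\
&=\tau(wx)+B(w,v).
\end{align}
The last expression is $R^*(\tau_1+B)$, where $B$ lives on the last two
factors. Moreover $R(s,e,e)=(s,e,e)$ and $P(s,e,e)=(s,s,s)$. Therefore
$E=P\circ R^{-1}$ is a formal copier, with $Y=N\times N$, $\eta=B$, $M'=N$ and
$\xi=-\tau$. So (i) implies (ii).

\subsection{Hamiltonian Cloning}

We first need a Hamiltonian that steers a point along a path depending on a
parameter. Let $X$ be a symplectic manifold and $j_t:N\to X$, $0\le t\le1$, a
smooth homotopy. Let $N$ be properly embedded in a manifold $\mathcal P$. Then
there is a smooth \emph{steering function} $K_t(x;q)$, with $x\in X$ and
$q\in\mathcal P$, that has two properties. For $s\in N$, the path $j_t(s)$ is
a trajectory of the Hamiltonian $K_t(\cdot\,;s)$. The support of $K$ is
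compact over every compact set of parameters $q$.

Indeed, the first property only prescribes the covector $d_xK_t(j_t(s);s)$.
For $(t,q)$ near a given $(t_0,s_0)$ it is met by a function that is linear in
a chart around $j_{t_0}(s_0)$, multiplied by a cutoff in $x$. Near parameters
outside $N$ we take zero. We patch these functions by a partition of unity in
$(t,q)$, which commutes with $d_x$.

We can now prove Theorem 2. If $\psi$ is generated by a flow, the target
component of that flow is a homotopy from the constant map $b$ to the
identity, so $N$ is contractible \cite{yao}. Conversely, let $h_t:N\to N$ be a
smooth homotopy with $h_0\equiv b$ and $h_1=\mathrm{id}$. Let $K$ be a
steering function for it, with $X=\mathcal P=N$. On
$N\times N\times\overline N$ consider
\begin{equation}
L_t(x,y,z)=K_t(y;x)-K_t(z;x).
\label{ham}
\end{equation}
The machine has the opposite symplectic form, so $z$ obeys the same equation
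of motion as $y$. When $y=z$, both $L$ and $d_xL$ vanish: the reactions of the
target and the machine on the source cancel. Hence
\begin{equation}
t\mapsto(s,h_t(s),h_t(s))
\label{traj}
\end{equation}
is a trajectory, and it runs from $(s,b,b)$ to $(s,s,s)$.

Other trajectories of $L$ might escape to infinity, so we modify it. Fix a
complete Riemannian metric on $N$. For a function $F$, let $|d_xF|$ be the
length of the $x$ component of its Hamiltonian vector field. Let
$\Gamma\subset[0,1]\times N^3$ be the union of the graphs of the curves
(\ref{traj}). Choose a smooth function $\kappa$, with $0\le\kappa\le1$ and
$\kappa=1$ near $\Gamma$, whose support lies in $\{|d_xL|<1\}$ and is compact
over every compact set of $x$. Let $\rho_i(x)$, $i\ge1$, be a locally finite
partition of unity with compact supports. Choose $\epsilon_i>0$ with
$\epsilon_i\max|d_x(\rho_i\kappa)|\le2^{-i}$, and put
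\begin{equation}
H=\sum_i\epsilon_i\,\rho_i\,\kappa\,\sin(L/\epsilon_i).
\end{equation}
Since $L=0$ on $\Gamma$, we have $dH=dL$ there, and the curves (\ref{traj})
are trajectories of $H$. Everywhere,
\begin{equation}
|d_xH|\le\sum_i2^{-i}+\kappa\,|d_xL|\le2 .
\end{equation}
Along any trajectory, forwards or backwards, $x$ therefore stays in a compact
set. Over that set $H$ has compact support, so the trajectory exists on all of
$[0,1]$. The time-one map of $H$ is a cloning map, and Theorem 2 is proved.

Steering also lets us correct a copy that is right only up to homotopy.

\medskip
\textbf{Lemma 1}: \emph{Let $X$ be symplectic and let $j_t:N\to X$ be a smooth
homotopy with $j_0$ a proper embedding. For some $k$ there is a Hamiltonian
flow on $X\times T^*\R^k$ that takes $(j_0(s),0,0)$ to a point with $X$
component $j_1(s)$, for every $s\in N$.}

\medskip
To prove this we first measure $s$, using a cut-off version of von Neumann's
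pointer coupling \cite{vn}. Choose a proper embedding $\iota:N\to\R^k$ and a
smooth map $I:X\to\R^k$ with $I\circ j_0=\iota$. Let $\rho_i$, $i\geq1$, now
be a locally finite partition of unity on $X$ with compact supports. Let
$\chi$ be a compactly supported function on $\R$ equal to $1$ near $0$. With
coordinates $(q,p)$ on $T^*\R^k$, put
\begin{equation}
H_1=\sum_i\chi(i|p|^2)\,\rho_i(x)\;p\cdot I(x).
\end{equation}
The momentum $p$ is conserved. For fixed $p\ne0$, $H_1$ has compact support in
$x$, and for $p=0$ it vanishes. So $x(t)$ exists for all time, and $q(t)$
follows by integration. When $p=0$ we have $\dot x=0$ and $\dot q=I(x)$. After
unit time the state is $(j_0(s),\iota(s),0)$.

Next we apply $H_2=K_t(x;q)$, a steering function for $j_t$ with
$\mathcal P=\R^k$. Now $q$ is conserved, $x$ follows a compactly supported
flow, and $p$ follows by integration. So this flow also exists everywhere. For
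$q=\iota(s)$ it carries $j_0(s)$ to $j_1(s)$, which proves the lemma.

\subsection{Cloning Maps on Weinstein Manifolds}

It remains to turn a formal copier into a cloning map. The first step is the
following lemma, proved in Appendix B.

\medskip
\textbf{Lemma 2}: \emph{If a Weinstein manifold $N$ has a formal copier, then
it has one in which $Y$ and $M'$ are Weinstein manifolds and $E$ is a
symplectomorphism.}

\medskip
The apparatus $Y$ before the process need not be the same as the apparatus
$N\times M'$ after it. We repair this with one more copy of $N$. Let $T$
exchange the first and last factors, either of $N\times Y\times N$ or of
$N\times N\times M'\times N$. On the latter space define the symplectomorphism
\begin{equation}
\psi_0=T\circ(E\times\mathrm{id})\circ T\circ(E^{-1}\times\mathrm{id}).
\label{comm}
\end{equation}
Fix $e\in N$. Then
\begin{equation}
\psi_0\big(E(e,y_0),s\big)=\big(e,\beta(s,y_0),\gamma(s,y_0),\alpha(s,y_0)\big).
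\end{equation}
Regard the fourth factor as the source, the second as the target, and the
other two as the machine. The components of $E(e,y_0)$ are the blank and ready
states. By (\ref{copy}), the final states of the source and the target are
homotopic to the identity as functions of $s$.

Now apply Lemma 1 to $j_0(s)=\psi_0(E(e,y_0),s)$, with a homotopy that turns
these two components into $s$. Following $\psi_0$ by the resulting flow gives
an exact cloning map, with machine $N\times M'\times T^*\R^k$. This completes
the proof of Theorem 1.

\section{Examples and the Size of the Machine}

Example 1: The phase space $S^2$ of a classical spin is not an H-space, by
Hopf's theorem. So no machine can clone it. The balance of areas discussed in
Refs.~\cite{fenyes,rss} is not the problem, since $s\mapsto(s,s,s)$ is a
symplectic embedding into $S^2\times S^2\times\overline{S^2}$. What fails is
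its extension to an invertible map.

The failure is as large as it can be. A map of $S^2$ that sends no point to
its antipode is homotopic to the identity, and our construction of the
multiplication used only (\ref{copy}). Hence, for every machine and every
canonical transformation, there is an input spin $s$ for which the original or
the copy comes out as exactly $-s$.

\medskip
Example 2: \emph{A compact clonable phase space is homotopy equivalent to a
torus.} Let $\dim N=2n$. The degrees of the odd generators of its cohomology
add up to $2n$. The class $[\omega]$ is a quadratic form in the generators of
degree one, and $[\omega]^n\neq0$, so there are exactly $2n$ of these. Thus
$\pi_1(N)=\Z^{2n}\oplus F$ with $F$ finite. Let $N'\to N$ be the covering with
$\pi_1(N')=F$. Multiplying this map by $2n$ loops that generate $\Z^{2n}$
gives a map $T^{2n}\times N'\to N$, which is an isomorphism on homotopy
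groups. Since $H_{2n+j}(N)=0$ for $j>0$, the K\"unneth formula gives
$H_j(N')=0$ for $j>0$. Hence $F=0$ and $N'$ is contractible, as required.

Conversely, every torus with a constant symplectic form is clonable. For
addition on the torus, (\ref{shears}) gives the diffeomorphism
\begin{equation}
E(x,w,v)=(x-w,\;x+v,\;x+v-w).
\end{equation}
It pulls back the form of $N\times N\times\overline N$ to the sum of $\omega$
in the variable $x$ and a form in $(w,v)$ alone, which is then necessarily
symplectic. Since $E(s,0,0)=(s,s,s)$, the map (\ref{comm}) clones.

It follows that \emph{a compact K\"ahler manifold is clonable if and only if
it is a complex torus}. Indeed, a compact K\"ahler manifold with the integral
cohomology ring of a torus is a complex torus \cite{catanese}. On a complex
torus, Moser's argument identifies any K\"ahler form with its translation
average, which is constant.

\medskip
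Example 3: If $Q$ is compact and stably parallelisable, then $\tau=0$, and
\emph{$T^*Q$ is clonable if and only if $Q$ is an H-space}. By Adams' theorem
\cite{adams}, $S^n$ with $n\ge1$ is an H-space exactly for $n=1,3,7$. These
are therefore the only clonable $T^*S^n$. In particular the rigid rotor
$T^*S^2$ cannot be cloned.

Although $S^7$ is not a group, $T^*S^7$ even has a minimal machine. Let $Q$
have a smooth multiplication with a unit and smooth left and right division,
as the unit octonions do. Then the maps (\ref{shears}) are diffeomorphisms of
$Q^3$. Let $\varrho$ be the derivative at $e$ of right multiplication by $s$.
At $(s,e,e)$, the variations of the three components of $P$ are
\[
\delta x,\qquad \delta x+\varrho\,\delta w+\varrho\,\delta v,\qquad
\delta x+\varrho\,\delta v.
\]
Their sum with signs $(+,+,-)$ is $\delta x+\varrho\,\delta w$, which is the
variation of the first component of $R$. So the cotangent lift of
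$P\circ R^{-1}$ sends $((s,p),(e,0),(e,0))$ to $((s,p),(s,p),(s,-p))$.

\medskip
Example 4: Conditions (i) and (iii) can also coincide when $\tau\ne0$. Let $N$
be an H-space whose integral homology is finitely generated and torsion free.
The Chern character is then injective on $\widetilde K(N^3)$ \cite{ah}. Call a
cohomology class $x$ primitive if the multiplication pulls it back to
$x\otimes1+1\otimes x$. If $\ch(\tau)$ is a quadratic form in primitive
classes, then $\ch(B)$ is bilinear and the cube identity holds.

Suppose that the degrees of the odd generators lie in an interval $[d,3d)$.
Every class on $N\times N$ of odd degree less than $3d$ is linear in the
generators, so all generators are primitive. If such an $N$ is Weinstein, it
is clonable if and only if $\tau$ is quadratic. For instance, a Weinstein
manifold homotopy equivalent to a torus is clonable if and only if
$\ch_l(\tau)=0$ for all $l\ge2$.

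\medskip
Example 5: There is a real vector bundle $\zeta$ of rank three on $S^4$ with
$p_1(\zeta)\ne0$ such that the sphere bundle of $\zeta\oplus\R$ is fibre
homotopy trivial. This is because the Pontryagin class $p_1$ is injective on
$\pi_3(SO(3))=\Z$, while the obstruction to fibre homotopy triviality is given
by the $J$-homomorphism into the finite group $\pi_6(S^3)$. Pull this sphere
bundle back by a map $\Sigma\to S^4$ of degree one, where $\Sigma$ is $T^4$ or
$S^1\times S^3$. The total space is a compact seven-manifold $Q$ with the
homotopy type of the Lie group $\Sigma\times S^3$. Stably, $TQ$ is the
pull-back of $\zeta$. So for $N=T^*Q$ the only component of $\ch(\tau)$ is
$\ch_2(\tau)=p_1(Q)$, a nonzero multiple of the volume class of $\Sigma$.

For $\Sigma=T^4$ this class is a product of four classes of degree one, and is
not quadratic in any generators. Thus \emph{$T^*Q$ is not clonable, although
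$Q$ is homotopy equivalent to a Lie group}.

For $\Sigma=S^1\times S^3$ it is a product of two primitive classes, so $T^*Q$
is clonable by the first part of Example 4. However, \emph{it has no minimal
machine}. Any cloning map satisfies $f^*\omega_M=-\omega$. If $\dim M=\dim N$,
then $df$ identifies $f^*TM$ with the complex conjugate of $TN$. Restricting
$d\psi$ to $N\times\{b\}\times\{r\}$ then gives $\tau=2\tau+\overline\tau$.
Conjugation does not change $\ch_2$, so $2\,\ch_2(\tau)=0$, a contradiction.

\section{Conclusion}

We have shown that a classical system can be cloned only if its states can be
multiplied, and that its tangent bundle gives a second, independent
obstruction. This answers the existence question of Refs.~\cite{fenyes,rss} in
the negative. For Weinstein manifolds, cloning is equivalent to a problem in
homotopy theory. Fenyes' lower bound on the size of the machine is attained
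for all contractible phase spaces, but not for all clonable ones.

For Hamiltonian cloning the answer is complete: contractibility is necessary
and sufficient. In particular every exotic symplectic $\R^{2n}$ can be cloned.
Yao \cite{yao} also asked which step fails when one tries to copy a pendulum
by measuring it and then pushing a second one. In our idealised setting, where
any smooth coupling is allowed, the proof of Lemma 1 gives the answer. The
measurement can always be made exactly and without disturbance. The push
requires a path from $b$ to $s$ that depends continuously on $s$, and this
exists only on a contractible phase space.

Some questions remain open. We have not shown that the explicit conditions (i)
and (iii) are equivalent in general, so in the cases between them one has to
test (ii) itself. We also do not know whether the Weinstein hypothesis can be
dropped. The simplest undecided case is an annulus of finite area.

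\section*{Appendix A: The Chern Character of a Clonable Phase Space}

Let $N$ have finite Betti numbers and a formal copier. By Sec.~II\,A it is an
H-space. Choose any homogeneous odd generators $x_1,\dots,x_\nu$ of
$H^*(N;\Q)$. Let $c$ stand for a component $\ch_l(\tau)$, $l\geq1$. It is a
polynomial in the $x_i$ whose monomials have even length. We first derive an
identity for $c$, and then use it to remove the monomials of length greater
than two, order by order, as in the theory of normal forms.

The map $E^*$ identifies $\Lambda(u,v)\otimes H^*(M')$ with
$\Lambda(x)\otimes H^*(Y)$, where $u_i$ and $v_i$ are the generators of the
two output copies of $N$. By (\ref{tangent}),
\begin{equation}
c(x)+\ch_l(\eta)=c(u)+c(v)+\theta,\qquad\theta=\ch_l(\xi).
\label{a1}
\end{equation}
Let $\partial_i$ be the odd derivation $\partial/\partial x_i$ that vanishes
on $H^*(Y)$. We apply it to (\ref{a1}) and then set all classes of positive
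degree in $H^*(M')$ to zero.

The term $\partial_i\theta$ drops out, by a nilpotence argument of the kind
used by Gottlieb \cite{gottlieb}. Write
$\partial_i\theta=\sum_Je_J\theta_J$, where the $e_J$ are the monomials in
$u,v$ and each $\theta_J\in H^*(M')$ is homogeneous. As $M'$ is finite
dimensional, there is a least $a\ge1$ with $\theta^a=0$. Then
\[
0=\partial_i(\theta^a)=a\sum_Je_J\,\theta_J\,\theta^{a-1},
\]
so no $\theta_J$ is a nonzero constant.

The chain rule now gives, in $\Lambda(u,v)$,
\begin{equation}
(\partial_ic)(\hat x)=\sum_jU_{ij}\,(\partial_jc)(u)
+\sum_jU'_{ij}\,(\partial_jc)(v).
\label{a2}
\end{equation}
Here $\hat x_j$, $U_{ij}$ and $U'_{ij}$ are the images of $x_j$,
$\partial_iu_j$ and $\partial_iv_j$. They do not depend on $l$. By
(\ref{copy}), the constant terms of $U_{ij}$ and $U'_{ij}$ are $\delta_{ij}$.

We treat all $l$ together, regarding $c$ as vector valued. Suppose that
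$c=G+C+\cdots$, where $G$ has length two, $C$ has length $k\ge4$, and the
omitted terms are longer. We view $G$ and $C$ as vector valued alternating
forms on $\Q^\nu$. Let $Au+A'v$ be the linear part of $\hat x$. The terms of
length one in (\ref{a2}) say that
\begin{equation}
G(z_0,Az_1)=G(z_0,z_1)=G(z_0,A'z_1)
\label{a3}
\end{equation}
for all $z_0,z_1\in\Q^\nu$.

Call a multilinear form in $z_0,\dots,z_{k-1}$ \emph{negligible} if it is a
sum of terms $G(z_j,g)$, where $g\in\Q^\nu$ depends multilinearly on the other
$k-1$ vectors. Write $\equiv$ for equality up to negligible forms. A
negligible form stays negligible when its arguments are permuted. By
(\ref{a3}), it also stays negligible when $A$ or $A'$ is applied to any
argument.

Take the terms of length $k-1$ in (\ref{a2}) and contract the index $i$ with
$z_0$. Evaluate them on $k-1$ vectors of $\Q^\nu\oplus\Q^\nu$, the $j$th of
which is either $(z_j,0)$ or $(0,z_j)$. All terms that come from $G$ are
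negligible. The terms that come from $C$ involve only the linear part of
$\hat x$ and the constant parts of $U$ and $U'$. We take all vectors of the
first kind, then all of the second kind, and then only the first vector of the
first kind. This gives
\begin{align}
C(z_0,Az_1,\dots,Az_{k-1})&\equiv C(z_0,\dots,z_{k-1}),\label{a4}\\
C(z_0,A'z_1,\dots,A'z_{k-1})&\equiv C(z_0,\dots,z_{k-1}),\label{a5}\\
C(z_0,Az_1,A'z_2,\dots,A'z_{k-1})&\equiv0.\label{a6}
\end{align}
Since $C$ is alternating, the untouched argument in (\ref{a5}) can be put in
any position. Using (\ref{a4}), (\ref{a5}) and (\ref{a6}) in turn,
\begin{align*}
C(z_0,\dots,z_{k-1})&\equiv C(z_0,Az_1,Az_2,\dots,Az_{k-1})\\
&\equiv C(A'z_0,Az_1,A'Az_2,\dots,A'Az_{k-1})\\
&\equiv0.
\end{align*}

So $C$ is negligible. Antisymmetrising gives $C=\sum_jg_j\,\partial_jG$, where
the polynomials $g_j$ have length $k-1$ and do not depend on $l$. Each
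component of $c$ has a definite cohomological degree, so we may keep only the
part of $g_j$ that has the degree of $x_j$. Then $x'_j=x_j+g_j$ are new
homogeneous generators, and $c-G(x')$ contains only monomials of length
greater than $k$. Equation (\ref{a2}) was derived for arbitrary generators, so
we can repeat the step. No monomial is longer than $\nu$. The process
therefore ends, and $\tau$ is quadratic.

\section*{Appendix B: Construction of a Symplectic Copier by Stabilisation}

Here we prove Lemma 2. The principle that tangential homotopy equivalence
implies stable isomorphism is due to Mazur \cite{mazur} for diffeomorphisms,
and to Eliashberg and Gromov \cite{eg} for symplectomorphisms (see also
\cite{eoy}). We give the argument because we need to control the homotopy
class of the map.

We use two results from the book of Cieliebak and Eliashberg \cite{ce}, which
are restated in Secs.~2 and 4 of Ref.~\cite{eoy}. They hold on a manifold of
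dimension $2m\ge6$, and allow infinitely many critical points.

\emph{Existence.} If there is an exhausting Morse function with all indices at
most $m$, then every nondegenerate two-form is homotopic, through
nondegenerate forms, to the symplectic form of a Weinstein structure.

\emph{Uniqueness.} Suppose that two Weinstein structures have all Morse
indices less than $m$, and that their symplectic forms are homotopic through
nondegenerate forms. Then they are Weinstein homotopic. Consequently
(Proposition 11.8 of \cite{ce}) a diffeomorphism isotopic to the identity
carries one symplectic form to the other.

First we make $Y$ and $M'$ Weinstein. Represent $\eta$ by a complex bundle of
rank at least $\max(3,\dim Y)$. As a real bundle it splits as
$TY\oplus\mathcal N$. The total space of $\mathcal N$ is homotopy equivalent
to $Y$ and is almost complex, with tangent class $\eta$. Adding the squared
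fibre norm to an exhausting Morse function on $Y$ gives an exhausting Morse
function with indices at most $\dim Y$. By the existence theorem we may
replace $Y$ by a Weinstein manifold with tangent class $\eta$. We do the same
for $(M',\xi)$.

Put $V=N\times Y$ and $V'=N\times N\times M'$, and let $d\geq1$ bound the
indices of their Morse functions. Multiplying $Y$ and $M'$ by linear phase
spaces changes neither the indices nor the tangent classes. So we may assume
that $\dim V=\dim V'=2m$ with $m\ge d+2$. Now $V$ has the homotopy type of a
complex of dimension at most $d$, over which stably isomorphic complex bundles
of rank $m$ are isomorphic. By (\ref{tangent}), $E$ is therefore covered by a
fibrewise symplectic isomorphism $\Phi:TV\to TV'$.

Next we find a diffeomorphism $F:V\to V'$ such that $dF$ is homotopic to
$\Phi$ through bundle maps. By a bundle map we mean a fibrewise real
isomorphism covering some continuous map. Put $\mathcal E=TV'$, and let
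$\ell=\Phi:TV\to\mathcal E$ and $\ell'=\mathrm{id}:TV'\to\mathcal E$. Both
cover homotopy equivalences, and this is all we use about them.

Call a compact domain \emph{thin} if it is built from handles of index at most
$d$. Both $V$ and $V'$ are exhausted by thin sublevel sets. A \emph{match} is
a diffeomorphism $F:W\to W'$ between thin domains in $V$ and $V'$, together
with a homotopy of bundle maps from $\ell'\circ dF$ to $\ell|_W$. This notion
is symmetric in $V$ and $V'$.

For fixed $W$, the matches form the homotopy fibre over $\ell|_W$ of the
composite
\begin{equation}
\mathrm{Emb}(W,V')\to\mathrm{Imm}(W,V')\to\mathrm{Bun}(TW,\mathcal E)
\end{equation}
of maps between spaces of embeddings, immersions and bundle maps. The second
arrow is a weak homotopy equivalence by the Smale--Hirsch theorem \cite{em},
since $W$ has no closed component. For the first, note that $W$ shrinks into
any neighbourhood of a spine of dimension at most $d$, and that $2m>2d+2$. By
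general position, every immersion can be deformed to an embedding, and every
path of immersions between embeddings can be deformed, with fixed ends, to a
path of embeddings. So the space of matches on $W$ is nonempty and path
connected.

Let $W^+$ be a thin domain containing $W$ in its interior. By isotopy
extension and homotopy extension, restriction of matches from $W^+$ to $W$ has
the path lifting property. Its source is nonempty and its target is path
connected, so it is onto. Thus every match extends over any sufficiently large
regular sublevel set of $V$, and by symmetry over any such set of $V'$.
Extending alternately on the two sides, we obtain in the limit a
diffeomorphism $F:V\to V'$ and a homotopy from $dF$ to $\Phi$ on all of $V$.

In particular $F\simeq E$. Pulling back $\omega_{V'}$ along the homotopy joins
$F^*\omega_{V'}$ to $\omega_V$ through nondegenerate forms. All indices are
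less than $m$, so by the uniqueness theorem $F$ is isotopic to a
symplectomorphism $V\to V'$. This map is homotopic to $E$, and hence satisfies
(\ref{copy}) and (\ref{tangent}). Lemma 2 is proved.

\end{document}
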